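\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\ed}[1]{\langle #1\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}

\title{A linear time algorithm for \boldmath{$L(p,1)$}-labeling of trees\\ with arbitrary \boldmath{$p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $L(p,q)$-labeling of a graph, vertices receive nonnegative integers that differ by at least $p$ on adjacent vertices and by at least $q$ on vertices at distance two. The goal is to minimize the largest label. On trees, this problem is polynomially solvable when $q$ divides $p$ and NP-hard otherwise. Hasunuma, Ishii, Ono and Uno solved the case $q=1$ in linear time for each constant $p$, but their bounds are superlinear when $p$ may grow. We remove the restriction on $p$. Given a tree with $n$ vertices and any $p$, our deterministic algorithm finds an optimal $L(p,1)$-labeling in $O(n)$ time, where the hidden constant is absolute. In fact, after a linear time preprocessing that does not depend on $p$, the optimal value for any given $p$ is found in $O(n/\Delta^{1/122})$ time, where $\Delta$ is the maximum degree. Consequently, $L(p,q)$-labeling of trees is solvable in linear time whenever $q$ divides $p$.
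\end{abstract}

\section{Introduction}

Let $p$ and $q$ be positive integers. An \emph{$L(p,q)$-labeling} of a graph $G$ is a map $f$ from its vertices to the nonnegative integers under which the labels of adjacent vertices differ by at least $p$, and the labels of vertices at distance two differ by at least $q$. It is a \emph{$\lambda$-$L(p,q)$-labeling} if no label exceeds $\lambda$. The least $\lambda$ for which such a labeling exists is written $\lambda_{p,q}(G)$. These labelings model the assignment of channels to transmitters, with $p$ and $q$ the separations needed to prevent direct and indirect interference. See \cite{C06,HIOU14} for surveys.

\smallskip
\noindent{\bf Related Work:}
Computing $\lambda_{2,1}$ is NP-hard \cite{GY92}, already on graphs of treewidth two \cite{FGK05}, so trees lie at the border of tractability. Consider a tree with $n$ vertices and maximum degree $\Delta$. Chang and Kuo \cite{CK96} computed $\lambda_{2,1}$ in $O(\Delta^{4.5}n)$ time by a dynamic program that solves bipartite matching problems at every vertex. Chang, Ke, Kuo, Liu and Yeh \cite{CKKLY00} extended this to $\lambda_{p,1}$ with running time $O((p+\Delta)^{5.5}n)$. Fiala, Golovach and Kratochv\'{\i}l \cite{FGK08} proved that computing $\lambda_{p,q}$ on trees is NP-hard whenever $q$ does not divide $p$.

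The closest work to ours is that of Hasunuma, Ishii, Ono and Uno. They lowered the time for $p=2$ to $O(\min\{n^{1.75},\Delta^{1.5}n\})$ in \cite{HIOU09}, and then obtained $O(n)$ for every \emph{constant} $p$ in \cite{HIOU13}. For unrestricted $p$, the arXiv version of \cite{HIOU13} tests a single value of $\lambda$ in time
\[
O\bigl(\min\{\Delta^{2/3}p^2n\log^2 n,\ \Delta^{2.5}n\}\bigr).
\]
Substituting the almost-linear time flow algorithm of \cite{BCK23} for their matching routine only lowers the second term to $\Delta^{2+o(1)}n$. We know of no earlier linear bound that holds for all $p$ and all trees.

\smallskip
\noindent{\bf Our Contributions:}
We compute $\lambda_{p,1}(T)$ and an optimal labeling in $O(n)$ time, with $p$ part of the input (Theorem~\ref{thm:main}). The same bound follows for all pairs $(p,q)$ with $q\mid p$, which is the whole tractable range unless $\mathrm{P}=\mathrm{NP}$.

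We use the dynamic program of \cite{CK96} and several ideas from \cite{HIOU09,HIOU13}: reducing the work to $O(n/\Delta)$ vertices, reading a whole column of a table from one matching, classifying subtrees by size, and bundling interchangeable (``compatible'') labels in a flow network. The Level Lemma of \cite{HIOU13} shows that all labels are interchangeable except for those within distance $O(p\log n/\log\lambda)$ of $0$ or $\lambda$. This says nothing once $p$ is comparable to $\Delta$.

We instead count the places at which two consecutive labels fail to be interchangeable. We attach to each relevant vertex a weight $\rho$, which depends only on its descendants within distance $O(\log\Delta)$ and is $O(\log\Delta)$ on average. Our Zone Lemma confines the failures to $O(\rho)$ places, described by their residues modulo $p$. Our Sparsity Theorem shows that only about $\rho^{10/11}$ failures actually occur. The exponent below one saves a power of $\Delta$. This saving pays for the overhead of the flow algorithm of \cite{BCK23} and for a binary search over $\lambda$.

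\smallskip
\noindent{\bf Organization of this Paper:}
Section~\ref{sec:prelim} recalls the dynamic program and describes the preprocessing. Section~\ref{sec:cuts} states the Zone Lemma and the Sparsity Theorem, and develops the tools for computing compressed tables. Section~\ref{sec:alg} presents and analyzes the algorithm, and Section~\ref{sec:pq} treats $L(p,q)$-labelings. The two structural results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and Notations}

We work on a word RAM in which $n$ and $p$ fit in a word. Intervals $[a,b]$ consist of integers, and $Y+c$ means $Y\cup\{c\}$. The tree $T$ has at least one edge and is rooted at a leaf $r$; below, ``vertex'' means a vertex other than $r$ unless it is referred to as a parent. We write $d(v)$ for the degree of $v$, $C(v)$ for its set of children, and $T(v)$ for the subtree formed by $v$ and its descendants. All hidden constants are absolute. The notation $\tO$ hides powers of $\log\Delta$, and $o(1)$ refers to $\Delta\to\infty$.

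By \cite{CKKLY00}, $\Delta+p-1\le\lambda_{p,1}(T)\le 2\Delta+p-2$. So we fix $k\in[\Delta-1,2\Delta-2]$ and ask whether $T$ has a $\lambda$-$L(p,1)$-labeling for $\lambda=p+k$. If $p>k+1$, only labels in $[0,k]\cup[p,p+k]$ can occur. Shifting the second interval down to $[k+1,2k+1]$ gives an equivalent instance with $p=k+1$. Hence we assume
\[
p\le k+1,\qquad\text{and therefore}\qquad \Delta\le\lambda<4\Delta .
\]

A \emph{label} is an element of $\Lambda=[0,\lambda]$. We write $a\sim b$ if $|a-b|\ge p$, and put
\[
N(c)=\{a\in\Lambda: a\sim c\},\qquad \nu(c)=|N(c)|,\qquad \ed{c}=\min\{c,\lambda-c\}.
\]
A direct count gives
\begin{equation}\label{eq:nu}
\nu(c)=\max\{k+1-\ed{c},\ \lambda-2p+2\}\ \ge\ \Delta-\ed{c}.
\end{equation}
In particular, $\nu$ is nonincreasing on $[0,\lambda-p+1]$, nondecreasing on $[p-1,\lambda]$, and constant on the intersection of these intervals.

\subsection{Chang and Kuo's Algorithm}

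Let $u$ be the parent of $v$. The \emph{table} $\delta_v$ is defined by $\delta_v(a,b)=1$ if $T(v)$ together with $u$ has a $\lambda$-$L(p,1)$-labeling with $f(u)=a$ and $f(v)=b$, and $\delta_v(a,b)=0$ otherwise. We have
\begin{equation}\label{eq:basic}
\delta_v(a,b)=\delta_v(\lambda-a,\lambda-b),\qquad
\delta_v(a,b)=1\ \Longrightarrow\ a\sim b\ \text{ and }\ \nu(b)\ge d(v).
\end{equation}
The \emph{list} of $w$ under the label $e$ is $L_w(e)=\{c:\delta_w(e,c)=1\}$. For a set $W$ of siblings and $Y\subseteq N(e)$, let $\Phi_W(e,Y)=1$ if the vertices $w\in W$ can be assigned distinct labels $c_w\in L_w(e)\setminus Y$, and let $\Phi_W(e,Y)=0$ otherwise. The recurrence of \cite{CK96,CKKLY00} is
\begin{equation}\label{eq:rec}
\delta_v(a,b)=\Phi_{C(v)}(b,\{a\})\qquad(a\sim b).
\end{equation}
The tree has a labeling if and only if the table of the child of $r$ is not identically zero. If any table is identically zero, there is no labeling.

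For bounded $\Delta$, there are $O(1)$ labels and $O(1)$ values of $k$, and \eqref{eq:rec} yields an optimal labeling in $O(n)$ time. From now on, \emph{$\Delta$ is larger than a suitable absolute constant}.

\subsection{Preprocessing}

Call $v$ \emph{small} if $d(v)\le\Delta/8$. We classify the vertices from the leaves upward as \emph{plain} or \emph{active}. A \emph{link} is a small active vertex with exactly one active child. A vertex $v$ is plain if it is small and one of the following holds:
\begin{itemize}
\item[(P1)] $v$ has no active child;
\item[(P2)] $v$ has exactly one active child $y_1$, and there is a downward path $y_1,\dots,y_5$ of links.
\end{itemize}
Every other vertex is active. For each active vertex we group its plain children by degree. All this takes $O(n)$ time and depends on neither $p$ nor $\lambda$.

\begin{lemma}\label{lem:count}
There are $O(n/\Delta)$ active vertices.
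\end{lemma}

\begin{proof}
At most $16n/\Delta$ vertices are not small, and they include all leaves of the forest induced by the active vertices. In this forest, the vertices with two or more children are no more numerous than the leaves. So at most $32n/\Delta$ active vertices are not links. By (P2), the links form paths of at most five vertices, each ending just above a different one of these vertices.
\end{proof}

\begin{lemma}\label{lem:plain}
Let $v$ be plain, and suppose that no active vertex of $T(v)$ has the zero table. Then $\delta_v(a,b)=1$ if and only if $a\sim b$ and $\nu(b)\ge d(v)$.
\end{lemma}

\begin{proof}
Necessity is \eqref{eq:basic}. For sufficiency we use induction on $|T(v)|$. Suppose that a small vertex $y$ of $T(v)$ has a label $e$ with $\nu(e)\ge d(y)$. The set $N(e)$ is the union of an initial and a final segment of $\Lambda$, so it contains $d(y)$ labels $c$ with $\ed{c}<d(y)$. By \eqref{eq:nu} and induction, each of them lies in the list of every plain child of $y$. Thus, whichever distinct labels of $N(e)$ the other neighbors of $y$ have, its plain children can be labeled greedily. This settles (P1).

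In case (P2), let $y_6$ be the active child of $y_5$. Since $\delta_{y_5}$ is not zero, there are labels $z,z'$ with $\nu(z)\ge d(y_5)\ge2$ and $\delta_{y_6}(z,z')=1$. Choose $c_1\in N(b)\setminus\{a\}$ and $c_4\in N(z)\setminus\{z'\}$ with $\ed{c_1},\ed{c_4}\le1$. By \eqref{eq:basic}, we may reflect $(a,b,c_1)$ and $(c_4,z,z')$ independently, so assume $c_1\le1$ and $c_4\ge\lambda-1$. Choose
\[
c_2\in[\lambda-2,\lambda]\setminus\{b,c_4\},\qquad c_3\in[0,2]\setminus\{c_1,z\}.
\]
Since $k\ge4$, the sequence $a,b,c_1,c_2,c_3,c_4,z,z'$ is an $L(p,1)$-labeling of the path from the parent of $v$ to $y_6$. Also $\nu(c_i)\ge\Delta-2\ge d(y_i)$. The plain children of $v,y_1,\dots,y_5$ are now labeled greedily.
\end{proof}

So we only compute the tables of active vertices, and we stop at the first zero table. Accordingly, \emph{whenever we consider an active vertex $v$, we assume that none of its active proper descendants has the zero table}. Lemma~\ref{lem:plain} then applies to all plain vertices of $T(v)$.

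For active vertices $y$ and $v$, define
\[
\mu(y)=1+\frac1\Delta\sum_{w\in C(y)}d(w),\qquad
\rho_i(v)=\sum\{\mu(y): y\in T(v)\text{ active},\ \mathrm{dist}(v,y)\le i\}.
\]
These weights serve only in the analysis. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:total}
\sum_{v\text{ active}}\rho_i(v)\le(i+1)\sum_{y\text{ active}}\mu(y)=O\bigl((i+1)n/\Delta\bigr).
\end{equation}
Throughout, $D=\lceil\log_2\Delta\rceil+110$.

\section{Regular Cuts and Flow-based Computation of \boldmath{$\delta$}}\label{sec:cuts}

\subsection{Regular Cuts and Zones}\label{sec:zones}

For $j\in[0,\lambda-1]$, the \emph{cut} $j$ is the gap between its \emph{endpoints}, the labels $j$ and $j+1$. It is \emph{inside} an interval if both endpoints belong to the interval. The following is a version, for a single cut, of the head and neck compatibility of \cite{HIOU13}.

\begin{definition}
A cut $j$ is \emph{regular} for $v$ if, for all $c\in N(j)\cap N(j+1)$,
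\begin{itemize}
\item[(R1)] $\delta_v(j,c)=\delta_v(j+1,c)$, and
\item[(R2)] $\delta_v(c,j)=\delta_v(c,j+1)$, provided that $\nu(j)\ge d(v)$ and $\nu(j+1)\ge d(v)$.
\end{itemize}
The set of cuts that are not regular for $v$ is denoted by $X_v$.
\end{definition}

If $v$ is plain, then $X_v=\emptyset$. A cut $j$ is a \emph{degree cut} of $v$ if exactly one of $\nu(j)$ and $\nu(j+1)$ is at least $d(v)$. There are at most two degree cuts, and at all other regular cuts (R2) holds without its proviso. By \eqref{eq:basic} and the monotonicity of $\nu$, a label can always cross a regular cut in the direction away from the label of the parent. That is, for $j\notin X_w$,
\begin{equation}\label{eq:away}
\begin{aligned}
e\le j-p,\ \ j\in L_w(e)&\ \Longrightarrow\ j+1\in L_w(e),\\
e\ge j+1+p,\ \ j+1\in L_w(e)&\ \Longrightarrow\ j\in L_w(e).
\end{aligned}
\end{equation}

Call the instance \emph{wide} if $\lambda\ge100p$. For $h\in[1,4]$, let $\Lambda_h=[hp,\lambda-hp]$ if the instance is wide, and $\Lambda_h=\emptyset$ otherwise. In either case, each residue class modulo $p$ contains only $O(1)$ cuts that are not inside $\Lambda_h$. Let $\|x\|$ be the distance from $x$ to the nearest multiple of $p$. For real $K\ge1$, define the \emph{zone}
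\[
Z_h(K)=\bigl\{\text{cuts $j$ not inside $\Lambda_h$}\ :\ \min\{\|j\|,\|\lambda-j\|\}\le500K\bigr\}.
\]
It has $O(K)$ elements and is a union of $O(1)$ intervals. Moreover, $Z_2(K)\subseteq Z_3(K)$, and for every cut $j$,
\begin{equation}\label{eq:zone}
j\notin Z_3(K)\ \Longrightarrow\ j-p,\ j,\ j+p\notin Z_2(K)\cup\{-1,\lambda\}.
\end{equation}

The analysis rests on the next two results, which are proved in Section~\ref{sec:proofs}.

\begin{lemma}[Zone Lemma]\label{lem:zone}
If $v$ is active and $\rho_D(v)\le K\le\Delta/1000$, then $X_v\subseteq Z_2(K)$.
\end{lemma}

\begin{theorem}[Sparsity Theorem]\label{thm:sparse}
If $v$ is active, then $|X_v|=\tO(\rho_{2D}(v)^{10/11})$.
\end{theorem}

Regular cuts allow us to compress tables. Say that a partition of $\Lambda$ into intervals \emph{fits} $\delta_v$ if, for $a\sim b$, the value $\delta_v(a,b)$ depends only on the intervals containing $a$ and $b$ and on whether $a<b$. Suppose that at every cut inside an interval of a partition, (R1) holds and (R2) holds without its proviso. Then the partition fits: for $a<b$, we can move $a$ down and $b$ up, one step at a time, to the ends of their intervals, and similarly for $a>b$.

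In particular, splitting $\Lambda$ at $X_v$ and at the degree cuts of $v$ gives a fitting partition with at most $|X_v|+3$ intervals. The \emph{compressed table} of $v$ consists of $X_v$, this partition, and two bits for each ordered pair of intervals. From it, any list $L_v(e)$ is obtained in $O(|X_v|+1)$ time as a union of $O(|X_v|+1)$ intervals. Conversely, suppose that $\delta_v$ is given on any fitting partition with $m$ intervals. Only the boundaries of this partition can belong to $X_v$, and by testing each of them we obtain the compressed table in $\tO(m^2)$ time.

\subsection{Convexity of the Deficiency}

For a set $W$ of siblings and $S\subseteq W$, let $U_S(e)=\bigcup_{w\in S}L_w(e)$, and put
\[
\df_W(e)=\max_{S\subseteq W}\bigl(|S|-|U_S(e)|\bigr).
\]
By Hall's theorem in its deficiency form, this is the number of vertices of $W$ missed by a maximum matching into their lists. Likewise, $\Phi_W(e,Y)=1$ if and only if
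\begin{equation}\label{eq:hall}
|U_S(e)|-|Y\cap U_S(e)|\ge|S|\qquad\text{for all }S\subseteq W.
\end{equation}

\begin{lemma}\label{lem:convex}
Let $Z\supseteq\bigcup_{w\in W}X_w$. Let $I$ be an interval of labels such that $j-p,j,j+p\notin Z\cup\{-1,\lambda\}$ for every cut $j$ inside $I$.
\begin{itemize}
\item[(i)] The function $\df_W$ is convex on $I$. Hence its zeros in $I$, if any, form an interval $[\alpha,\beta]$.
\item[(ii)] Let $s\ge1$, and let $j$ be a cut inside $I$. If $\df_W$ has zeros in $I$, assume that $j\notin[\alpha-1,\alpha+s-1]\cup[\beta-s,\beta]$. Then $\Phi_W(j,Y)=\Phi_W(j+1,Y)$ for all $Y\subseteq N(j)\cap N(j+1)$ with $|Y|\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $I=[e_1,e_2]$ and fix $S\subseteq W$. Put $U^+=U_S(e_1)\cap[e_1+p,\lambda]$ and $U^-=U_S(e_2)\cap[0,e_2-p]$. By (R1), for $e\in I$,
\[
U_S(e)=\bigl(U^-\cap[0,e-p]\bigr)\cup\bigl(U^+\cap[e+p,\lambda]\bigr).
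\]
So the function $g(e)=|U_S(e)|$ satisfies
\[
g(e+1)-g(e)=\mathbf 1[e+1-p\in U^-]-\mathbf 1[e+p\in U^+].
\]
Let $e,e+2\in I$. If $e+p\in U^+$, then $e+p\ne\lambda$ is a cut that is regular for all of $W$, so $e+1+p\in U^+$ by \eqref{eq:away}. In the same way, $e+2-p\in U^-$ implies $e+1-p\in U^-$. Thus $g$ is concave on $I$, and $\df_W$ is a maximum of convex functions. This proves (i).

For (ii), both sides vanish if neither $j$ nor $j+1$ is a zero of $\df_W$. Otherwise $\alpha+s\le j$ and $j+1\le\beta-s$. We compare \eqref{eq:hall} at $j$ and at $j+1$ for each $S$, noting that $Y\cap U_S(j)=Y\cap U_S(j+1)$. If $g(j)=g(j+1)$, the two inequalities coincide. If $g(j)<g(j+1)$, then concavity and integrality give $g(j)\ge g(\alpha)+j-\alpha\ge|S|+s$, so both hold. If $g(j)>g(j+1)$, then $g(j+1)\ge g(\beta)+\beta-j-1\ge|S|+s$, and again both hold.
\end{proof}

\subsection{Flow-based Computation of \boldmath{$\delta$}}

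We use the following special case of \cite[Theorem~1.1]{BCK23}: an integral maximum flow in a directed network with $m$ arcs and integer capacities at most $U$ can be computed deterministically in $m^{1+o(1)}\log U$ time. Our networks have $m,U\le\Delta^{O(1)}$, so this time is $m\Delta^{o(1)}$, including the cost of arithmetic on numbers with polylogarithmically many bits.

For an active vertex $v$, let $g_v$ be the number of distinct degrees among its plain children, and put
\[
M_v=g_v+\sum_{w\in C(v)\text{ active}}(|X_w|+1).
\]

\begin{lemma}\label{lem:flow}
Suppose that the compressed tables of the active children of $v$ are known. For any label $b$, we can compute $\df_{C(v)}(b)$ and the \emph{column} $\{a:\delta_v(a,b)=1\}$, as a union of intervals, in $M_v\Delta^{o(1)}$ time. Given $a$ in this column, we can find labels for the children that witness \eqref{eq:rec} in $M_v\Delta^{o(1)}+O(d(v))$ time.
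\end{lemma}

\begin{proof}
Form one group from each active child, and one from the plain children of each degree. The members of a group have the same list under $b$. Altogether the lists of the groups consist of $O(M_v)$ intervals, whose ends divide $N(b)$ into $O(M_v)$ intervals, called atoms.

Build a balanced binary tree over the atoms, with arcs directed toward the leaves. Each interval of a list is a disjoint union of the ranges of $O(\log\Delta)$ tree nodes; add arcs from the group to these nodes. All arcs so far have capacity $\Delta$, which is never binding. Join the source to each group, and each atom to the sink, with capacity equal to the size of the group or atom. The network has $\tO(M_v)$ arcs, and its maximum flow value is $|C(v)|-\df_{C(v)}(b)$.

If $\df_{C(v)}(b)>0$, the column is empty. Otherwise, $a\in N(b)$ belongs to the column if and only if the flow value can be maintained after the capacity of the atom of $a$ is lowered by one. This holds if and only if that atom can reach the sink in the residual network, so a single search finds the column.

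For the last assertion, delete $a$ from its atom and compute a maximum flow. Decompose it into $\tO(M_v)$ paths with multiplicities, each of length $O(\log\Delta)$. A path with multiplicity $i$ assigns the next $i$ unused labels of an atom to the next $i$ members of a group, in $O(i)$ time.
\end{proof}

\section{A Linear Time Algorithm and its Proofs}\label{sec:alg}

\begin{theorem}\label{thm:main}
Given a tree $T$ with $n$ vertices and a positive integer $p$, the value $\lambda_{p,1}(T)$ and an optimal $L(p,1)$-labeling can be computed deterministically in $O(n)$ time, with a constant independent of $p$. Moreover, after an $O(n)$ time preprocessing of $T$ alone, $\lambda_{p,1}(T)$ can be computed for any given $p$ in $O(n/\Delta^{1/122})$ time.
\end{theorem}

The three subsections below prove this theorem.

\subsection{Computation of \boldmath{$\delta$} for an Active Vertex}

To test a value of $\lambda$, we run Algorithm~\ref{alg:delta} on the active vertices from the leaves upward. We answer ``no'' if a zero table appears. Otherwise we answer ``yes'', which is correct also when the child of $r$ is plain, by Lemma~\ref{lem:plain}.

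\begin{algorithm}[ht]
\caption{{\sc Compute-Table}$(v)$}\label{alg:delta}
\begin{algorithmic}[1]
\STATE Let $Z$ be the union of $X_w$ over the active children $w$ of $v$. Split $\Lambda$ at every cut $j$ for which one of $j-p$, $j$, $j+p$ lies in $Z\cup\{-1,\lambda\}$.
\STATE In each resulting interval, find the set $[\alpha,\beta]$ of zeros of $\df_{C(v)}$. If it is nonempty, compute the column of each $b\in\{\alpha,\alpha+1,\beta-1,\beta\}\cap[\alpha,\beta]$.
\STATE Refine the partition at the cuts $\alpha-1,\alpha,\beta-1,\beta$ of each such set, and at every cut $j$ such that $j,j+1\in N(b)$ and $\delta_v(j,b)\ne\delta_v(j+1,b)$ for a computed column $b$.
\STATE Fill in $\delta_v$ on this partition using \eqref{eq:fill}, and compress the table.
\end{algorithmic}
\end{algorithm}

Lemma~\ref{lem:convex} applies to each interval of Step~1. By convexity, binary search on the differences of $\df_{C(v)}$ finds a minimizer, and two more binary searches find $\alpha$ and $\beta$. So Step~2 calls Lemma~\ref{lem:flow} $O(\log\Delta)$ times per interval.

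The columns outside $[\alpha,\beta]$ are empty. By \eqref{eq:rec} and Lemma~\ref{lem:convex}(ii) with $s=1$, (R2) holds without its proviso at all cuts inside the interval other than $\alpha-1,\alpha,\beta-1,\beta$. Therefore, for $\alpha<b<\beta$ and $a\sim b$,
\begin{equation}\label{eq:fill}
\delta_v(a,b)=\begin{cases}\delta_v(a,\alpha+1)&\text{if }a>b,\\ \delta_v(a,\beta-1)&\text{if }a<b.\end{cases}
\end{equation}
It follows that every violation of (R1) is visible in a computed column. Hence the partition of Step~3 fits $\delta_v$, and the algorithm is correct.

Put $x_v=|Z|+1$. Step~1 creates $O(x_v)$ intervals. The cuts of the second kind in Step~3 belong to $X_v$, so the final partition has $O(x_v+|X_v|)$ intervals. The time spent at $v$ is thus at most
\begin{equation}\label{eq:time}
\Delta^{o(1)}\bigl(x_vM_v+(x_v+|X_v|)^2\bigr).
\end{equation}

\subsection{Analysis of the Running Time}

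\begin{lemma}\label{lem:time}
The quantity \eqref{eq:time} is at most $\rho_{2D+1}(v)\,\Delta^{120/121+o(1)}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_{2D+1}(v)$, and $\rho_w=\rho_{2D}(w)$ for each active child $w$. Then $\rho_w\ge1$ and $\sum_w\rho_w\le\rho$. The degrees of the children sum to at most $\Delta\rho$, so $g_v=O(\sqrt{\Delta\rho})$. There are fewer than $\Delta$ children, so Theorem~\ref{thm:sparse} and H\"older's inequality give
\[
M_v=\tO\bigl(\Delta^{1/2}\rho^{1/2}+\Delta^{1/11}\rho^{10/11}\bigr).
\]

Let $K=\rho^{11/12}$ and $m=\min\{K,\Delta\}$. We claim that $x_v+|X_v|=\tO(m)$. This is trivial if $K>\Delta/1000$, since there are fewer than $4\Delta$ cuts. Otherwise, Theorem~\ref{thm:sparse} bounds $|X_v|$. By Lemma~\ref{lem:zone}, the children with $\rho_w\le K$ together contribute at most $|Z_2(K)|=O(K)$ cuts to $Z$. By Theorem~\ref{thm:sparse}, the remaining children contribute
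\[
\tO\Bigl(\sum_{\rho_w>K}\rho_w^{10/11}\Bigr)=\tO(\rho/K^{1/11})=\tO(K)
\]
cuts. This proves the claim.

Taking weighted geometric means of $K$ and $\Delta$, we get $m\le\rho^{1/2}\Delta^{5/11}$ and $m\le\rho^{1/11}\Delta^{109/121}$. Hence
\[
mM_v=\tO\bigl(\rho\Delta^{21/22}+\rho\Delta^{120/121}\bigr),\qquad m^2\le\rho\Delta^{10/11}.\qedhere
\]
\end{proof}

By \eqref{eq:total} and Lemma~\ref{lem:time}, one value of $\lambda$ is tested in $n\Delta^{-1/121+o(1)}$ time. A binary search over $k\in[\Delta-1,2\Delta-2]$ makes $O(\log\Delta)$ tests. So $\lambda_{p,1}(T)$ is found in $O(n/\Delta^{1/122})$ time after the preprocessing.

\subsection{Construction of an Optimal Labeling}

Keep the tables for the optimal $\lambda$, choose a feasible pair of labels for $r$ and its child, and proceed downward. At an active vertex, label the children by Lemma~\ref{lem:flow}. At a plain vertex, follow the proof of Lemma~\ref{lem:plain}. The greedy step there takes $O(d(y))$ time at a vertex $y$. In case (P2), the labels $z,z'$ come from the table of $y_5$ and one call of Lemma~\ref{lem:flow} at $y_5$, and we continue from $y_6$.

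Lemma~\ref{lem:flow} is called at most once per active vertex. The total time is therefore that of one test plus $O(\sum_v d(v))=O(n)$. If $p$ was lowered to $k+1$, we finally shift the upper labels back. This completes the proof of Theorem~\ref{thm:main}.

\section{Extension for \boldmath{$L(p,q)$}-labeling of Trees}\label{sec:pq}

Suppose that $q$ divides $p$. By a standard scaling argument, $f\mapsto qf$ turns $L(p/q,1)$-labelings into $L(p,q)$-labelings, and $f\mapsto\lfloor f/q\rfloor$ does the reverse. So $\lambda_{p,q}(T)=q\,\lambda_{p/q,1}(T)$, and we obtain the following.

\begin{corollary}
Given a tree and positive integers $p,q$ with $q\mid p$, an optimal $L(p,q)$-labeling can be computed in $O(n)$ time, with a constant independent of $p$ and $q$.
\end{corollary}

For all other pairs $(p,q)$, the problem is NP-hard on trees \cite{FGK08}.

\section{Proofs of Zone Lemma and Sparsity Theorem}\label{sec:proofs}

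Both proofs select a part of $T(v)$ that has few vertices near $v$, and treat the subtrees hanging from it as constraints on its labels. We first show that if these constraints are insensitive to most cuts, then most cuts are regular for $v$.

\subsection{Relabeling a Core}

Fix an active vertex $v$ with parent $u$. The \emph{depth} of a vertex of $T(v)$ is its distance from $v$. A \emph{core} is a set $B\ni v$ of active vertices that induces a subtree of $T(v)$. Let $t$ be the number of its vertices of depth at most $D$. For $y\in B$, write $\Phi_y=\Phi_{C(y)\setminus B}$.

A map $f:B+u\to\Lambda$ is \emph{valid} if it is an $L(p,1)$-labeling of the tree on $B+u$ and $\Phi_y(f(y),Y_y)=1$ for every $y\in B$, where $Y_y$ is the set of labels of the neighbors of $y$ in $B+u$. By \eqref{eq:rec}, $\delta_v(a,b)=1$ if and only if some valid $f$ has $f(u)=a$ and $f(v)=b$.

A pair $(e,Y)$ is \emph{admissible} for $y$ if $Y\subseteq N(e)$, $\nu(e)\ge d(y)$, and $|Y|$ is the number of neighbors of $y$ in $B+u$. For valid $f$, the pair $(f(y),Y_y)$ is admissible. If $y$ has depth less than $D$, then admissible pairs have $|Y|\le t$.

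A set $Q$ of cuts splits $\Lambda$ into intervals, called \emph{cells}. We say that $Q$ \emph{stabilizes} $B$ if the following hold for every $y\in B$ of depth less than $D$, whenever both pairs involved are admissible for $y$:
\begin{itemize}
\item[(Q1)] $\Phi_y(e,Y)=\Phi_y(e',Y)$ if $e$ and $e'$ lie in the same cell;
\item[(Q2)] $\Phi_y(e,Y+c)=\Phi_y(e,Y+c')$ if $c,c'\notin Y$ lie in the same cell.
\end{itemize}
These conditions give the following \emph{move rule}. Let $f$ be valid, and let $x\in B+u$ be $u$ or have depth at most $D-2$. Replace $f(x)$ by a label $c$ of the same cell, where $\nu(c)\ge d(x)$ if $x\ne u$. If the result is an $L(p,1)$-labeling of $B+u$, then it is valid. Indeed, (Q1) applies at $x$ if $x\in B$, and (Q2) applies at its neighbors in $B$.

\begin{lemma}\label{lem:relabel}
Let $t\le\lambda/10$, $h\in\{1,3\}$ and $R=200(t+1)$. Suppose that $Q$ stabilizes $B$ and has no cut inside $\Lambda_h$. If $j\in X_v$, then $j$ is not inside $\Lambda_{h+1}$, and $\|j-q\|\le R+1$ for some $q\in Q\cup\{-1,\lambda\}$.
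\end{lemma}

\begin{proof}
Call a label $c$ \emph{loose} if $c\in\Lambda_h$, or if $\|c-q\|>R$ for all $q\in Q\cup\{-1,\lambda\}$.

\begin{claim}
Let $f$ be valid, and let $z\in B$ have depth $1$ or $2$ and a loose label. Then some valid map agrees with $f$ outside $T(z)$ and differs from $f$ at $z$.
\end{claim}

We first derive the lemma from the claim. Suppose that $j$ is inside $\Lambda_{h+1}$, or that $\|j-q\|>R+1$ for all $q\in Q\cup\{-1,\lambda\}$. Then $j\notin Q$, and those of $j$, $j+1$, $j+p$, $j+1-p$ that are labels are loose.

For (R1), take a valid $f$ with $f(u)=j$ and $f(v)\sim j+1$. If a child of $v$ in $B$ has label $j+1$, change its label by the claim. The move rule now lets us give $u$ the label $j+1$. The reverse direction is the same.

For (R2), take a valid $f$ with $f(v)=j$ and $f(u)\sim j+1$, and assume $\nu(j+1)\ge d(v)$. The only label in $N(j)\setminus N(j+1)$, if any, is $j+p$. If a child of $v$ in $B$ has this label, change it by the claim. Then apply the claim to each grandchild of $v$ in $B$ that has label $j+1$; these grandchildren have disjoint subtrees. The move rule now lets us give $v$ the label $j+1$. The reverse direction is the same, with $j+1-p$ and $j$ in place of $j+p$ and $j+1$. Hence $j\notin X_v$.

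\medskip
\noindent\emph{Proof of the claim.}
We treat the case in which $f(z)$ is larger than the label of the parent of $z$; the other case is its mirror image. Working downward from $z$, we mark some vertices $x\in B$ and choose a target label $g(x)$ for each. An integer is \emph{fresh} if it has not yet been chosen as a target and is not the $f$-label of $u$ or of a vertex of $B$ of depth at most $D$. We will see that marked vertices have depth at most $D-2$, so at most $2t+1$ integers fail to be fresh.

First mark $z$. Once $g(x)$ is chosen, mark every child $x'\in B$ of $x$ with $|f(x')-g(x)|<p$. The target of a marked vertex $x$ with parent $y$ is chosen as follows, where $g(y)$ means $f(y)$ if $x=z$.

\smallskip
\emph{Jump, if $f(x)\in\Lambda_h$.} The instance is then wide. The candidates are the fresh labels in $\Lambda_{h+1}\cap N(f(y))\cap N(g(y))$. Their number is at least
\[
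(\lambda+1-8p)-2(2p-1)-(2t+1)\ge\lambda/2 .
\]
Let $\omega(x)$ be the number of vertices of $B\cap T(x)$ of depth at most $D$. Each child of $x$ would be marked by fewer than $2p\le\lambda/50$ candidates. By averaging, we can choose $g(x)$ so that the values of $\omega$ on the marked children sum to at most $\omega(x)/2$. These children have labels in $\Lambda_h$, so they also jump. The labels $f(x)$ and $g(x)$ lie in the same cell and have the same value of $\nu$.

\smallskip
\emph{Push, if $f(x)\notin\Lambda_h$.} Let $g(x)$ be the least fresh integer that is at least $\max\{f(x)+1,\,g(y)+p\}$.

\smallskip
If $x\ne z$ is pushed, then so is $y$. In that case $g(y)>f(y)$, $f(x)\sim f(y)$ and $|f(x)-g(y)|<p$, which force $f(y)+p\le f(x)<g(y)+p$. By induction, a pushed vertex $x$ at distance $i$ from $z$ satisfies
\[
f(z)+ip\le f(x)<g(x)\le f(z)+ip+(i+1)(2t+2).
\]
The set $\Lambda\setminus\Lambda_h$ contains at most $100$ labels that are pairwise at least $p$ apart, so $i\le99$. Hence $f(x)$ and $g(x)$ lie in $[f(z)+ip,\,f(z)+ip+R]$. Since $f(z)$ is loose and is not in $\Lambda_h$, this interval contains no element of $Q\cup\{\lambda\}$. Thus $g(x)$ is a label in the same cell as $f(x)$. Moreover, $\nu(g(x))\ge\nu(f(x))$ because $f(x)\ge p$, and $g(x)$ belongs to $N(f(y))\cap N(g(y))$.

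\smallskip
A downward path of marked vertices consists of at most $100$ pushed vertices, followed by jumping vertices along which $\omega$ at least halves at each step. Since $t<\Delta$, marked vertices have depth at most $102+\log_2t\le D-2$, as promised.

Now replace $f(x)$ by $g(x)$ for one marked vertex at a time, treating children before parents. When $x$ is treated, $g(x)$ is at least $p$ away from the current label $f(y)$ of its parent. It is also at least $p$ away from the current label of each child in $B$, whether that child is marked or not. By freshness, it differs from the labels at distance two. So the move rule applies at every step, and the final map is valid.
\end{proof}

\subsection{Proof of Zone Lemma}

Let $B$ consist of the vertices of $T(v)$ joined to $v$ by a path of active vertices. Then $t\le K$. Let $y\in B$ have depth less than $D$. Its children outside $B$ are plain, and their lists $\{c\in N(e):\nu(c)\ge d(w)\}$ are nested. Let $n_d$ be the number of these children of degree at least $d$. For an admissible pair $(e,Y)$, we have $\Phi_y(e,Y)=1$ if and only if
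\begin{equation}\label{eq:nested}
|\{c\in N(e)\setminus Y:\nu(c)\ge d\}|\ge n_d
\end{equation}
for all $1\le d\le\Delta/8$. By admissibility, $|N(e)\setminus Y|\ge d(y)-|Y|=n_1$. So \eqref{eq:nested} holds whenever $\nu\ge d$ throughout $N(e)$.

If the instance is wide, then $\nu\ge\lambda-2p+2\ge\Delta/8$ everywhere. Thus $\Phi_y=1$ on all admissible pairs, and $Q=\emptyset$ stabilizes $B$.

Suppose that the instance is not wide. We first show that \eqref{eq:nested} always holds when $d\ge16K$. In this case $n_d\le\Delta\mu(y)/d\le\Delta/16$. We may assume that some $c\in N(e)$ has $\nu(c)<d$, so $\ed{c}>7\Delta/8$ by \eqref{eq:nu}. The set $N(e)$ contains $[0,c]$ or $[c,\lambda]$. It therefore contains at least $\Delta/2$ labels $c'$ with $\ed{c'}\le\Delta/2$, and these have $\nu(c')\ge\Delta/2\ge d$. The left side of \eqref{eq:nested} is then at least $\Delta/2-t\ge\Delta/16$, as required.

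Call a label $c$ \emph{poor} if $\nu(c)<16K$ or $\ed{c}<16K$, and let $Q$ be the set of cuts with a poor endpoint. If two distinct labels share a cell, neither is poor. Exchanging such labels in $Y$ does not affect \eqref{eq:nested} for $d<16K$, which gives (Q2). If $e$ is not poor and $c\in N(e)$, then $N(c)$ contains $[0,e]$ or $[e,\lambda]$, so $\nu(c)>16K$. Hence $\Phi_y(e,Y)=1$ for all admissible $(e,Y)$, which gives (Q1). So $Q$ stabilizes $B$.

If $\nu(c)<16K$, then $\ed{c}>k+1-16K$ by \eqref{eq:nu}. Since $k+1\ge p$ and $\lambda-k=p$, this implies $|c-p|<16K$. Consequently, whether or not the instance is wide, every $q\in Q\cup\{-1,\lambda\}$ satisfies $\min\{\|q\|,\|\lambda-q\|\}\le16K+1$. By Lemma~\ref{lem:relabel} with $h=1$, a cut $j\in X_v$ is not inside $\Lambda_2$ and satisfies
\[
\min\{\|j\|,\|\lambda-j\|\}\le(16K+1)+200(K+1)+1\le500K .
\]
That is, $X_v\subseteq Z_2(K)$. \qed

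\subsection{Sensitive Cuts for a Set of Siblings}

The next lemma says that, outside a zone, a set of siblings is sensitive to few cuts, however many siblings there are. We use basic facts on transversal matroids and duality \cite{Oxley}.

\begin{lemma}\label{lem:sens}
Let $K\ge1$, let $s$ be a positive integer, and let $W$ be a set of siblings with $X_w\subseteq Z_2(K)$ for all $w\in W$.
\begin{itemize}
\item[(i)] There is a set $E$ of $O(s)$ cuts such that $\Phi_W(j,Y)=\Phi_W(j+1,Y)$ for every cut $j\notin Z_3(K)\cup E$ and every $Y\subseteq N(j)\cap N(j+1)$ with $|Y|\le s$.
\item[(ii)] Let $I$ be an interval of labels, possibly a single label, with no cut of $Z_3(K)\cup E$ inside it. There is a set $\Theta(I)$ of $O(s)$ cuts such that
\[
\Phi_W(e,Y+j)=\Phi_W(e,Y+(j+1))
\]
whenever $e\in I$, $Y\subseteq N(e)$, $|Y|<s$, $j,j+1\in N(e)\setminus Y$, and $j\notin Z_2(K)\cup\Theta(I)$.
\end{itemize}
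\end{lemma}

\begin{proof}
Splitting $\Lambda$ at $Z_3(K)$ leaves $O(1)$ intervals with more than one label. By \eqref{eq:zone}, Lemma~\ref{lem:convex}(ii) applies to each of them. This proves (i).

For (ii), we count the cuts $j\notin Z_2(K)$ at which the equality fails for some $e\in I$ and some $Y$. We consider failures with $j\ge e+p$. Those with $j+1\le e-p$ are symmetric, with $\max I$ in place of $\min I$ below.

Fix such a failure. Then $\Phi_W(e,\emptyset)=1$. The sets $Y'\subseteq N(e)$ with $\Phi_W(e,Y')=1$ are therefore the independent sets of a matroid, namely the dual of the transversal matroid of the lists $L_w(e)$. Let $\rk_e$ be its rank function. Let $J$ be the maximal interval that contains $j$ and has no cut of $Z_2(K)$ inside it, and put $A=[j+1,\max J]$.

Let $j\le c<c'\le\max J$ with $c,c'\notin Y$. If $Y+c'$ is independent, then so is $Y+c$. Indeed, in an assignment avoiding $Y+c'$, a vertex with label $c$ can be given $c'$ instead, by \eqref{eq:away}. So the failure means that $Y+j$ is independent and $Y+(j+1)$ is dependent. By the same implication, $Y$ spans all of $A$. It does not span $j$, and hence
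\begin{equation}\label{eq:rank}
\rk_e(A)<s\qquad\text{and}\qquad\rk_e(A+j)>\rk_e(A).
\end{equation}

These two statements depend only on which subsets of $A+j$ of size at most $s$ are independent. Put $e_1=\min I$. Since $A+j\subseteq[e+p,\lambda]$, part (i) shows that these subsets are the same for $e_1$ as for $e$. So \eqref{eq:rank} holds for the single rank function $\rk_{e_1}$. For a fixed $J$, the sets $A$ form a chain, so distinct cuts $j$ satisfying \eqref{eq:rank} have distinct values $\rk_{e_1}(A)\in[0,s-1]$. There are $O(1)$ choices of $J$, and thus $O(s)$ cuts in all.
\end{proof}

\subsection{Proof of Sparsity Theorem}

Put
\[
\rho=\rho_{2D}(v),\qquad K=\rho^{10/11},\qquad\sigma=\rho^{7/11}.
\]
There are fewer than $4\Delta$ cuts, so we may assume $K\le\Delta/1000$. Call an active vertex $y$ \emph{heavy} if $\rho_D(y)>K$, and \emph{medium} if $\sigma<\rho_D(y)\le K$. All other vertices, including the plain ones, are \emph{light}. By the Zone Lemma, $X_w\subseteq Z_2(K)$ for medium $w$, and $X_w\subseteq Z_2(\sigma)\subseteq Z_2(K)$ for light $w$.

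Let $B$ consist of $v$ and its descendants reached from $v$ by passing only to heavy children. Let $\tau$ be $t$ plus the number of medium vertices of depth at most $D$. The sum of $\rho_D(y)$ over the active vertices $y$ of depth at most $D$ is at most $(D+1)\rho$. Therefore
\begin{equation}\label{eq:ttau}
t=\tO(\rho^{1/11}),\qquad\tau=\tO(\rho^{4/11}).
\end{equation}
In particular, $t=\tO(\Delta^{1/10})$, so $t\le\lambda/10$.

\medskip
\noindent\emph{The set $Q$.}
Fix $y\in B$ of depth less than $D$. Let $W=C(y)\setminus B$, which consists of medium and light vertices, and let $W'$ be the set of its light members. Lemma~\ref{lem:sens} for $(W,K,t)$ gives sets $E$ and $\Theta(\cdot)$. The same lemma for $(W',\sigma,\tau)$ gives sets $E'$ and $\Theta'(\cdot)$.

Call a label \emph{special} if it is an endpoint of a cut in $Z_3(\sigma)$. There are $O(\sigma)$ special labels. The other labels form $O(1)$ intervals, which $E'$ splits into a family $\mathcal I$ of $O(\tau)$ intervals. Let $Q_y$ be the union of
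\begin{itemize}
\item[(a)] the set $E$;
\item[(b)] the sets $\Theta(\{e\})$ for all special labels $e$;
\item[(c)] the sets $\Theta'(I)$ for all $I\in\mathcal I$;
\item[(d)] the degree cuts of the medium children of $y$.
\end{itemize}
Then $|Q_y|=O(\sigma t+\tau^2)$. Let $Q$ be the set of cuts in $Z_3(K)\cup\bigcup_yQ_y$ that are not inside $\Lambda_3$.

The zone $Z_3(K)$ contains every cut that is congruent to $-1$ or $\lambda$ modulo $p$ and is not inside $\Lambda_3$. So $\Lambda_3$ is a cell if it is nonempty, and every other cell has at most $p$ labels. We show that $Q$ stabilizes $B$, with $y$, $W$ and $W'$ as above.

\medskip
\noindent\emph{Cells other than $\Lambda_3$.}
Let $j$ be a cut inside such a cell, so that $j\notin Z_3(K)\cup Q_y$. By (a),
\begin{equation}\label{eq:u1}
\Phi_W(j,Y)=\Phi_W(j+1,Y)\qquad\bigl(Y\subseteq N(j)\cap N(j+1),\ |Y|\le t\bigr).
\end{equation}
We also claim that, for every label $e$ and every $Y\subseteq N(e)$,
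\begin{equation}\label{eq:u2}
\Phi_W(e,Y+j)=\Phi_W(e,Y+(j+1))\qquad\bigl(j,j+1\in N(e)\setminus Y,\ |Y|<t\bigr).
\end{equation}
For special $e$, this follows from (b). Otherwise, take an assignment witnessing $\Phi_W(e,Y+j)=1$, and let $Y'$ be the set of labels of the medium children. If one of them has label $j+1$, we can give it $j$ instead, by (R2) and (d). If none has, then $|Y\cup Y'|<\tau$, and (c) yields
\[
\Phi_{W'}\bigl(e,(Y\cup Y')+(j+1)\bigr)=\Phi_{W'}\bigl(e,(Y\cup Y')+j\bigr)=1 .
\]
In both cases $\Phi_W(e,Y+(j+1))=1$. The converse is proved in the same way, and \eqref{eq:u2} follows.

Recall that the cell has at most $p$ labels. If $e,e'$ lie in it and $Y\subseteq N(e)\cap N(e')$, then $Y\subseteq N(e'')$ for every $e''$ between $e$ and $e'$. So \eqref{eq:u1} gives (Q1). If $c,c'\in N(e)$ lie in the cell, then all labels between them belong to $N(e)$. The set $Y+c$ can be turned into $Y+c'$ by moving its elements in that range one step at a time, keeping them distinct. So \eqref{eq:u2} gives (Q2).

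\medskip
\noindent\emph{The cell $\Lambda_3$.}
Let $w\in W$. Every cut inside $\Lambda_2$ is regular for $w$, and $\nu$ is constant on $\Lambda_2$. Hence $\delta_w(a,b)$ is unchanged when either argument moves by one step within $\Lambda_2$, as long as $a\sim b$ before and after the step. This has two consequences.
\begin{itemize}
\item The table $\delta_w$ is constant on the pairs $a\sim b$ with $a,b\in\Lambda_2$. Indeed, each such pair can be moved to $(2p,\lambda-2p)$ or to its reflection, and \eqref{eq:basic} applies.
\item If $c\notin\Lambda_2$, then $c\sim e$ for all $e\in\Lambda_3$, and neither $\delta_w(c,e)$ nor $\delta_w(e,c)$ depends on $e\in\Lambda_3$.
\end{itemize}
It follows that, under any label $e$, two labels of $\Lambda_3\cap N(e)$ belong to exactly the same lists. This gives (Q2).

For $e,e'\in\Lambda_3$, the sets $N(e)\setminus N(e')$ and $N(e')\setminus N(e)$ have equal size and lie in $\Lambda_2$. Any bijection $N(e)\to N(e')$ that fixes $N(e)\cap N(e')$ pointwise therefore maps $L_w(e)$ onto $L_w(e')$ for all $w\in W$. This gives (Q1).

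\medskip
\noindent\emph{Counting.}
Apply Lemma~\ref{lem:relabel} with $h=3$. A cut of $X_v$ is not inside $\Lambda_4$, and its residue modulo $p$ is within $O(t)$ of the residue of an element of $Q\cup\{-1,\lambda\}$. The elements of $Z_3(K)\cup\{-1,\lambda\}$ account for $O(K+t)$ such residues. There are at most $t$ sets $Q_y$, and each of their elements accounts for $O(t)$ residues. Each residue class contains $O(1)$ cuts that are not inside $\Lambda_4$. By \eqref{eq:ttau},
\[
|X_v|=O\bigl(K+t^3\sigma+t^2\tau^2\bigr)
=\tO\bigl(\rho^{10/11}+\rho^{3/11+7/11}+\rho^{2/11+8/11}\bigr)=\tO(\rho^{10/11}).
\]
This proves Theorem~\ref{thm:sparse}. \qed

\section{Concluding Remarks}\label{sec:conc}

We have shown that optimal $L(p,q)$-labelings of trees can be found in linear time for all $p$ and $q$ with $q\mid p$. The bound is optimal and uniform in the parameters. Its constant is very large, because the saving of $\Delta^{1/121}$ has to absorb the overhead of the flow algorithm of \cite{BCK23}. We have not tried to optimize the exponent $10/11$ in the Sparsity Theorem. It would be interesting to determine the best exponent, and to find a linear time algorithm that needs only augmenting paths.

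\begin{thebibliography}{99}

\bibitem{BCK23}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva and A.~Sidford,
A deterministic almost-linear time algorithm for minimum-cost flow,
in \emph{Proc. FOCS 2023}; arXiv:2309.16629.

\bibitem{C06}
T.~Calamoneri,
The $L(h,k)$-labelling problem: a survey and annotated bibliography,
\emph{Comput. J.} 49 (2006), 585--608.

\bibitem{CKKLY00}
G.~J. Chang, W.-T. Ke, D.~Kuo, D.~D.-F. Liu and R.~K. Yeh,
On $L(d,1)$-labelings of graphs,
\emph{Discrete Math.} 220 (2000), 57--66.

\bibitem{CK96}
G.~J. Chang and D.~Kuo,
The $L(2,1)$-labeling problem on graphs,
\emph{SIAM J. Discrete Math.} 9 (1996), 309--316.

\bibitem{FGK05}
J.~Fiala, P.~A. Golovach and J.~Kratochv\'{\i}l,
Distance constrained labelings of graphs of bounded treewidth,
in \emph{Proc. ICALP 2005}.

\bibitem{FGK08}
J.~Fiala, P.~A. Golovach and J.~Kratochv\'{\i}l,
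Computational complexity of the distance constrained labeling problem for trees,
in \emph{Proc. ICALP 2008}.

\bibitem{GY92}
J.~R. Griggs and R.~K. Yeh,
Labelling graphs with a condition at distance 2,
\emph{SIAM J. Discrete Math.} 5 (1992), 586--595.

\bibitem{HIOU09}
T.~Hasunuma, T.~Ishii, H.~Ono and Y.~Uno,
An $O(n^{1.75})$ algorithm for $L(2,1)$-labeling of trees,
\emph{Theoret. Comput. Sci.} 410 (2009), 3702--3710.

\bibitem{HIOU13}
T.~Hasunuma, T.~Ishii, H.~Ono and Y.~Uno,
A linear time algorithm for $L(2,1)$-labeling of trees,
\emph{Algorithmica} 66 (2013), 654--681; arXiv:0810.0906.

\bibitem{HIOU14}
T.~Hasunuma, T.~Ishii, H.~Ono and Y.~Uno,
Algorithmic aspects of distance constrained labeling: a survey,
\emph{Int. J. Netw. Comput.} 4 (2014), 251--259.

\bibitem{Oxley}
J.~Oxley,
\emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\end{thebibliography}

\end{document}
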